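\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\FJ}{\mathfrak{J}}
\newcommand{\dg}{\check{\mathfrak{g}}}
\newcommand{\dn}{\check{\mathfrak{n}}}
\newcommand{\dG}{\check{G}}
\newcommand{\dA}{\check{A}}
\newcommand{\dM}{\check{M}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
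\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Distinction and Relevance]{Distinction and Relevance beyond Symmetric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 11F70, 14M27}
\keywords{Spherical Varieties, Arthur Parameters, Distinguished Representations, Relative Langlands Duality}

\begin{abstract}
We prove Boisseau's conjecture on the distinction of unramified representations of Arthur type for wavefront spherical varieties of simply laced groups, and for Bessel models. The implication from distinction to relevance is proved for wavefront varieties of all types.
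\end{abstract}

\maketitle

\section{Introduction}

A representation of a reductive $p$-adic group $G$ is called {\sl distinguished} by a subgroup $H$ if it carries a non-zero $H$-invariant linear form. When $X=H\bs G$ is spherical, the conjectures of Sakellaridis and Venkatesh (\cite{SV}) predict which Arthur parameters occur in $L^2(X)$. Many distinguished representations do not occur there. For the restriction problem of classical groups, Gan, Gross and Prasad (\cite{GGP}) proposed to detect them by a condition on the parameter, called {\sl relevance}, and they expressed it through a moment map. For general $X$, the first question is the following.

\begin{prob}[Unramified Distinction Problem]
Let $\psi$ be an unramified Arthur parameter of a split group $G$, and $\pi_\psi$ the irreducible unramified representation attached to it. Determine when $\pi_\psi$ is distinguished.
\end{prob}

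Ben-Zvi, Sakellaridis and Venkatesh (\cite{BZSV}) attach to $X$ a Hamiltonian variety $\dM$ of the dual group. They predict that global periods are governed by the fixed points of the parameter on a Slodowy slice in $\dM$. Call $\psi$ {\sl relevant} if there is such a fixed point. The local form of their prediction was formulated by Boisseau, for the unramified varieties recalled in Section \ref{sec-sf}.

\begin{conj}[{\cite[Conjecture 1.3]{B}}]\label{conj}
The representation $\pi_\psi$ is distinguished if and only if $\psi$ is relevant.
\end{conj}

The following cases are known.
\begin{enumerate}
\item Several models have been treated one at a time. They include the Whittaker model, the Gan-Gross-Prasad models of corank one, and the symplectic and linear periods of $\GL_n$. See \cite{GGP} and the references in \cite[Section 1.1]{B}.
\item In \cite[Theorem 1.8]{B}, the conjecture is proved for symmetric varieties.
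\item In \cite[Theorem 1.19]{B}, distinction is shown to imply relevance if the Satake parameter is regular, or if the colors of $X$ generate the same cone as its positive coroots.
\item In \cite[Theorem 1.16]{B}, the converse is proved for varieties satisfying the hypotheses of Delorme, Harinck and Sakellaridis, notably strong factorizability. The proof rests on the injectivity of an asymptotics map, which already fails for $\SO_2\bs\SO_2\times\SO_3$.
\end{enumerate}

We prove two results. First, distinction implies relevance whenever $X$ is wavefront (Theorem \ref{thm-nec}). Second, relevance implies distinction, even for unramified representations not of Arthur type, under the following condition (Theorem \ref{thm-suf}):
\begin{itemize}
\item[$(*)$] {\sl Over $\bar F$, the group $H$ contains no conjugate of a root subgroup $\SL_2$ or $\PGL_2$ of a non-simply-laced simple factor of $G$.}
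\end{itemize}
This condition is empty when $G$ is simply laced. Hence Conjecture \ref{conj} holds for all wavefront varieties of simply laced groups. We do not prove it for every $X$: the first result leaves out non-wavefront varieties, and the second those violating $(*)$.

Section \ref{sec-sf} recalls the formula of Sakellaridis for spherical functions (\cite{S13}) and its expression by Chern classes, which is due to Boisseau, following Reeder (\cite{R}). In Section \ref{sec-nec}, we show that the spherical function of an irrelevant parameter has an exponent that no unramified representation of Arthur type can have. In Section \ref{sec-orb}, we find an open subset $\CU$ of $X$, in general larger than the open Borel orbit, that detects Jacquet modules. It replaces the injectivity in (4). In Section \ref{sec-suf}, we compute the spherical function on $\CU$ and deduce distinction. Section \ref{sec-ex} gives the consequences for Conjecture \ref{conj} and an example.

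\section{Spherical Functions and Dual Varieties}\label{sec-sf}

Let $F$ be a $p$-adic field with ring of integers $\Fo$, uniformizer $\varpi$ and residue field of order $q$. Let $G$ be a split connected reductive group over $\Fo$, with Borel subgroup $B=AU$, Weyl group $W$ and cocharacter lattice $\Lambda$. Put $K=G(\Fo)$, and let $I$ be the Iwahori subgroup defined by $B$. For a simple root $\alpha$, let $P_\alpha=L_\alpha U_\alpha$ be the corresponding minimal parabolic subgroup. In the dual group $\dG$, write $e^\lambda$ for the character of $\dA$ given by $\lambda\in\Lambda$, and $\check B^-$ for the negative Borel subgroup, with nilradical $\dn^-$. Functions on a variety are functions on its $F$-points.

\subsection{Spherical varieties}\label{ssec-sv}
Let $X=H\bs G$ be spherical, with base point $x_0$ in the open $B$-orbit. We assume either that $H$ is reductive, or that $X$ is a Whittaker induction with $H$ unimodular and dual group $\dG$. In the second case, functions on $X$ are sections of the line bundle given by the additive character of $H$.

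We use the standard notation $P(X)$, $L(X)$, $p:\Lambda\to\Lambda_X$, $W_X$ and $\dA_X\subset\dG_X\subset\dG$. The simple spherical roots $\gamma\in\Delta_X$ lie in $\Fa=\Hom(\Lambda_X,\BR)$, and $\check\gamma\in\Lambda_X$ are the simple roots of $\dG_X$. The variety is {\sl wavefront} if $p$ maps the real antidominant cone of $G$ onto that of $X$. Put
$$
\eta=\rho_{P(X)}\in\Fa,\qquad \delta_X=(\delta_B/\delta_{P(X)})^{1/2}\in\dA .
$$
The element $\delta_X$ commutes with $\dG_X$.

Let $O$ be a $B$-orbit, $x\in O$, and $\alpha$ a simple root. The image of the stabilizer $P_{\alpha,x}$ in the quotient $\PGL_2$ of $P_\alpha$ is one of the following (\cite{K}): the whole group (type G); a proper subgroup with a non-trivial unipotent element (type U); a torus (type T); the normalizer of a torus (type N). Accordingly $OP_\alpha$ consists of $1,2,3,2$ orbits of $B$. We say that $\alpha$ {\sl raises} $O$ if $O$ is not open in $OP_\alpha$. A {\sl color} is a $B$-stable prime divisor $D$, and $\theta_D\in\Lambda_X$ is its valuation. It has type T if it is raised by a root of type T.

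Throughout, $X$ satisfies the assumptions under which Conjecture \ref{conj} is stated, namely \cite[Assumptions 1.9 and 1.11]{B}. As in the introduction of \cite{B}, the colors are split, so that no Galois action intervenes. We use these assumptions through the following statements; see \cite[Section 7.1, Theorems 7.2.1 and 8.0.2]{S13}.
\begin{itemize}
\item[(A1)] The $F$-points of the open orbit form a single $B(F)$-orbit, and $x_0I=x_0B(\Fo)$. The colors are defined over $F$, and none is raised by a root of type N.
\item[(A2)] There is a graded representation $V=S\oplus N$ of $\dG_X$, with $S$ symplectic of degree $1$ and $N\subset\dg$ of degrees $\geq2$. Its non-zero weights form a multiset $\Theta\sqcup-\Theta$, with $\Theta$ in the cone generated by the $\theta_D$. For $\gamma\in\Delta_X$, the multiset $\Theta_\gamma=\{\theta\in\Theta: w_\gamma\theta\in-\Theta\}$ has sum $\check\gamma$, or is empty. It is empty only in the Whittaker case. If $\gamma$ is a simple root of $G$ raising two colors $D,D'$, then $\Theta_\gamma=\{\theta_D,\theta_{D'}\}$, in degree $1$.
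\item[(A3)] For $s\in\dA_X$ there is a Hecke eigenfunction $\Omega_s\in C^\infty(X)^K$ with Satake parameter $\delta_Xs$. For antidominant $\lambda\in\Lambda$,
$$
\Omega_s(x_0\varpi^\lambda)=\delta_{P(X)}^{-1/2}(\varpi^\lambda)\sum_{w\in W_X}
\left(\frac{\prod_{\theta\in\Theta}(1-q^{-n_\theta/2}e^\theta)}{\prod_{\check\gamma>0}(1-e^{\check\gamma})}\,e^{\lambda}\right)(ws),
$$
where $n_\theta$ is the degree of $\theta$. The map $\Phi\mapsto\pair{\Omega_s,\Phi}$ is an isomorphism from $C_c^\infty(X)^K$ onto $\BC[\dA_X]^{W_X}$.
\end{itemize}
We also need the following general facts:
\begin{equation}\label{height}
\pair{\theta_D,\eta}>0,\qquad \pair{\theta_D,\eta}=\tfrac12\ \text{ for $D$ of type T},\qquad \pair{\check\gamma,\eta}\geq1 .
\end{equation}
The first two hold because $\pair{\theta_D,2\eta}$ is the coefficient of $D$ in the standard anticanonical divisor (\cite{L97}). The third holds because $\check\gamma$ is the restriction of a positive root of $\dG$ orthogonal to $\rho_{L(X)}$. Finally, {\sl Luna's axiom} (\cite{L01}) says, for $D$ of type T and $\gamma\in\Delta_X$, that $\pair{\theta_D,\gamma}=1$ if $\gamma$ is a simple root of $G$ raising $D$, and $\pair{\theta_D,\gamma}\leq0$ otherwise.

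Let $V^+$ and $V^-$ be the parts of $V$ with weights $\Theta$ and $-\Theta$. By \eqref{height}, these are the weights that are positive, respectively negative, on $\eta$.

\subsection{Relevance}
The dual variety is the smooth graded Hamiltonian $\dG$-variety $\dM=V\times^{\dG_X}\dG$. We regard $V$ as its fibre over the base point, and identify $\dg$ with its dual. On $V$ the moment map is
\begin{equation}\label{mu}
\mu(v_S+v_N)=f_X+\mu_S(v_S)+v_N .
\end{equation}
Here $\mu_S:S\to\dg_X$ is the quadratic moment map, and $f_X\in\dn^-$ is a principal nilpotent element of the Levi subalgebra dual to $L(X)$ (\cite[Section 4.5]{BZSV}, \cite[Lemma 2.34]{B}).

For $t\in\dA$, put $\dg_t=\{Y\in\dg:\Ad(t)Y=qY\}$. The connected centralizer of $t$ has an open orbit $\dg_t^\circ$ in $\dg_t$. Let $\Fr_t$ be the action on $\dM$ of $(t,q^{-1/2})\in\dG\times\BG_m$, so that $\mu\circ\Fr_t=q^{-1}\Ad(t)\circ\mu$. For $s\in\dA_X$, let $V_s$ be the sum of the graded weight spaces with $e^\theta(s)=q^{n_\theta/2}$. It is fixed by $\Fr_{\delta_Xs}$. For a subspace $V'$, put $V'_s=V'\cap V_s$.

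The Satake parameter of $\pi_\psi$ has the form $t_\psi=t_cq^{h/2}$, where $t_c$ is compact and centralizes an $\mathfrak{sl}_2$-triple $(e,h,f)$. Then $e\in\dg_{t_\psi}^\circ$, and $\psi$ is relevant exactly when $\mu$ maps some fixed point of $\Fr_{t_\psi}$ into $\dg^\circ_{t_\psi}$. By \cite[(1.7)]{B}, this is equivalent to the existence of $s$ with $\delta_Xs\in Wt_\psi$ and
\begin{equation}\label{rel}
\mu(V_s)\cap\dg^\circ_{\delta_Xs}\neq\emptyset .
\end{equation}
Condition \eqref{rel} depends only on the $W_X$-orbit of $s$.

\subsection{A family of linear forms}
The ring $R=\BC[\Lambda]=\BC[\dA]$ acts on the $I$-fixed vectors of any smooth representation by
$$
e^\lambda\xi=\delta_B^{1/2}(\varpi^\lambda)\int_Ik\varpi^\lambda\xi\,dk\qquad(\lambda\text{ antidominant}).
$$
If the representation is generated by a $K$-fixed vector $\xi$, its space of $I$-fixed vectors is $R\xi$. Let $\pi_t$ be the irreducible unramified representation with parameter $t$, and let $\FJ_t\subset R$ be the annihilator of its spherical vector $\xi_t$. By Macdonald's formula,
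$$
\phi_t(r)=\sum_{w\in W}\left(r\prod_{\alpha>0}\frac{1-q^{-1}e^{\check\alpha}}{1-e^{\check\alpha}}\right)(wt)
$$
is a non-zero multiple of $\pair{r\xi_t,\xi_t^\vee}$. Since $\pi_t$ is irreducible, $\FJ_t$ is the largest ideal on which $\phi_t$ vanishes.

Let $V'$ be a graded subspace, stable under $\dG_X\cap\check B^-$, with $V^-\subset V'\subset V^-\oplus V^+$. Let $\Theta'\subset\Theta$ be the weights of $(V^-\oplus V^+)/V'$. Define
$$
\phi_{V',s}(r)=\sum_{w\in W_X}\frac{\prod_{\theta\in\Theta'}(1-q^{-n_\theta/2}e^\theta(ws))}{\prod_{\check\gamma>0}(1-e^{\check\gamma}(ws))}\,r(\delta_Xws).
$$
This is a regular function of $s$. By (A1) and (A3),
\begin{equation}\label{basic}
(r\Omega_s)(x_0)=\phi_{V^-,s}(r)\qquad(r\in R).
\end{equation}
Indeed, both sides factor through finite-dimensional quotients of $R$, and they agree on antidominant $e^\lambda$.

Let $\dG_{X,s}$ be the connected centralizer of $s$ in $\dG_X$, and let $\CB_{X,s}=\dG_{X,s}/(\dG_{X,s}\cap\check B^-)$. Define $\CB_t$ in the same way for $\dG$. For $t=\delta_Xs$ there is a natural map $\iota:\CB_{X,s}\to\CB_t$. Taylor expansion at $t$, followed by Borel's homomorphism, is a surjection $R\to H^*(\CB_t,\BC)$, written $r\mapsto r_t$. For $V'=V^-$, the next statement is \cite[Proposition 1.20 and Theorem 1.24]{B}, and the proof is the same.

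\begin{prop}[Chern Classes]\label{chern}
There are invertible cohomology classes $u_{s'}$ such that
\begin{equation}\label{loc}
\phi_{V',s}(r)=\sum_{s'\in W_Xs}\int_{\CB_{X,s'}}\iota^*(r_{\delta_Xs'})\,u_{s'}\,\ctop(V_{s'}/V'_{s'}).
\end{equation}
If \eqref{rel} holds and $\mu(V'_{s'})\subset\dn^-$ for all $s'\in W_Xs$, then $\phi_{V',s}$ vanishes on $\FJ_{\delta_Xs}$.
\end{prop}

\begin{proof}
Expand the summands near $s'$. The factors that vanish at $s'$ correspond to the weights of $V_{s'}/V'_{s'}$ and to the positive roots of $\dG_{X,s'}$. Each is a linear form times a unit. Dividing a power series by the product of these roots, summing over the Weyl group of $\dG_{X,s'}$ and evaluating at the origin is integration over $\CB_{X,s'}$. All cosets of that Weyl group in the stabilizer of $s'$ contribute equally. This gives \eqref{loc}. In the same way,
\begin{equation}\label{locG}
\phi_t(r)=\sum_{t'\in Wt}\int_{\CB_{t'}}r_{t'}\,u_{t'}\,\ctop\big(\dg_{t'}/\dg_{t'}\cap\dn^-\big).
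\end{equation}

Now put $t'=\delta_Xs'$, and take $v\in V_{s'}$ with $\mu(v)\in\dg_{t'}^\circ$. The class $u_{s'}\ctop(V_{s'}/V'_{s'})$ is represented by an algebraic cycle supported on $\{g:g^{-1}v\in V'\}$. Its image under $\iota$ is supported on $\{g:\Ad(g^{-1})\mu(v)\in\dn^-\}$. By \cite[Theorem 1.23]{B}, the class of any cycle with this support lies in the ideal generated by $\ctop(\dg_{t'}/\dg_{t'}\cap\dn^-)$. By \eqref{locG} and the Chinese remainder theorem, there is $r_1\in R$ with $\phi_{V',s}(r)=\phi_{\delta_Xs}(r_1r)$ for all $r$.
\end{proof}

\section{Distinction and Arthur Parameters}\label{sec-nec}

In this section $X$ is wavefront. For $s\in\dA_X$, define $\nu_s\in\Fa$ by $|e^\lambda(s)|=q^{\pair{\lambda,\nu_s}}$. We call $s$ an {\sl exponent} if $\dG_{X,s}V^-_s=V_s$.

\subsection{Exponents of a distinguished representation}
The following combines \cite[Proposition 1.18 and Corollary 1.21]{B} with the shape of an Arthur parameter.

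\begin{prop}[Location of Exponents]\label{expo}
If $\pi_\psi$ is distinguished, there is $s$ with $\delta_Xs\in Wt_\psi$ such that $\pair{\omega,\nu_{s'}}\leq0$ for every exponent $s'\in W_Xs$ and every dominant $\omega\in\Lambda_X\otimes\BR$.
\end{prop}

\begin{proof}
Let $\xi\in C^\infty(X)$ be the spherical vector of $\pi_\psi$. By (A3), it is a non-zero linear form $\ell$ on $\BC[\dA_X]^{W_X}$, supported at the finitely many points over $t_\psi$. By \eqref{basic}, $r\mapsto\ell(\phi_{V^-,\cdot}(r))$ vanishes on the ideal $\FJ_{t_\psi}$. Multiplying $r$ by a suitable $W_X$-invariant function, we may replace $\ell$ by evaluation at one point $s$.

Let $s'\in W_Xs$ be an exponent. The bundle $V_{s'}/V^-_{s'}$ is generated by the sections in $V_{s'}$, and a general one has a zero. So its top Chern class is non-zero. By \eqref{loc}, $t'=\delta_Xs'$ lies in the support of $R/\FJ_{t_\psi}$. By \eqref{locG}, there is $e'\in\dg^\circ_{t'}\cap\dn^-$.

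The pair $(t',e')$ is conjugate to $(t_\psi,e)$. Hence the non-compact part of $t'$ is $q^{h'/2}$ for a triple $(e',h',f')$. A lowest weight vector of a representation of $\dG$ is killed by $e'$, so its $h'$-weight is non-negative. Thus $|e^\lambda(t')|\geq1$ for antidominant $\lambda$. As $X$ is wavefront, $-\omega$ lifts to a real antidominant $\lambda$. Averaging over the Weyl group of $L(X)$, we may take $\lambda$ orthogonal to the roots of $L(X)$. Then $\delta_X$ does not contribute, and the inequality follows.
\end{proof}

\subsection{Existence of fixed flags}
Let $\rho$ be half the sum of the positive roots of $\dG_X$, and $\rho_\Theta$ half the sum of $\Theta$. By (A2),
\begin{equation}\label{dom}
\pair{\rho-\rho_\Theta,\gamma}=0\ \text{ if }\Theta_\gamma\neq\emptyset,\qquad
\pair{\rho-\rho_\Theta,\gamma}=1\ \text{ if }\Theta_\gamma=\emptyset.
\end{equation}
Let $\CC\subset\Fa$ be the open cone of strictly dominant elements that are positive on $\Theta$. It contains $\eta$. For a cocharacter $y$ of $\dA_X$, let $V_{y\leq0}$ be the part of $V$ with non-positive $y$-weights.

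\begin{prop}[Fixed Flags]\label{flag}
Let $M$ be a standard Levi subgroup of $\dG_X$, given by $\Delta_M\subset\Delta_X$. Let $y$ be a dominant cocharacter, and suppose that $\zeta-y$ is a non-negative combination of $\Delta_M$ for some $\zeta\in\CC$. If $v\in V_s\cap V_{y\leq0}$, then $\dot wv\in\dG_{X,ws}V^-_{ws}$ for some $w\in W_M$.
\end{prop}

\begin{proof}
Put $B_M=M\cap\check B^-$, and consider the projective morphism
$$
\kappa:Z=M\times^{B_M}V^-\longrightarrow V .
$$
The element $(s,q^{-1/2})$ acts on $Z$ and preserves $\kappa^{-1}(v)$. The fixed points of $s$ on $M/B_M$ are the translates of the points $\dot wB_M$ by the connected centralizer of $s$. So it is enough to find a fixed point in $\kappa^{-1}(v)$. Write $\CL_\lambda$ for the line bundle with fibre $\lambda$ at the base point of $M/B_M$. It is ample when $\lambda$ is strictly $M$-dominant.

{\bf Step 1: $R^i\kappa_*\CO_Z=0$ for $i>0$.}
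Call $\theta\in\Theta$ minimal if $\theta-\check\gamma\notin\Theta$ for all $\gamma\in\Delta_M$. Then $V^-$ has a one-dimensional $B_M$-quotient of weight $-\theta$, so $\CL_{-\theta}$ is effective on $Z$.

Let $\Delta_1$ consist of the $\gamma\in\Delta_M$ with $\Theta_\gamma\neq\emptyset$, and let $\Delta_0=\Delta_M\setminus\Delta_1$. By (A2) and induction on $\pair{\theta,\eta}$, each $\theta\in\Theta$ is a sum of minimal elements and of roots $\check\gamma$ with $\gamma\in\Delta_0$. The same then holds for the sum of the positive roots of the Levi subgroup given by $\Delta_1$. Discard the terms from $\Delta_0$ in this expression. We obtain a sum $\lambda$ of minimal elements with $\pair{\lambda,\gamma}\geq2$ for all $\gamma\in\Delta_1$.

Let $E$ be an effective divisor of class $\CL_{-\lambda}$. Up to a character of $M$, the divisor $-(K_Z+\epsilon E)$ has class $2\rho-2\rho_\Theta+\epsilon\lambda$. By \eqref{dom}, it is $\kappa$-ample for small rational $\epsilon>0$. Since $Z$ is smooth, $(Z,\epsilon E)$ is klt for small $\epsilon$. The relative Kawamata-Viehweg theorem gives the vanishing.

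{\bf Step 2: $\kappa^{-1}(v)$ is non-empty and connected.}
Grade $\CA=\Gamma(Z,\CO_Z)$ by the scalar action on $V$. Take a minimal $M$-equivariant presentation
$$
F_1\otimes\BC[V]\longrightarrow F_0\otimes\BC[V]\longrightarrow\CA\longrightarrow0 .
$$
By Step 1 and the Koszul resolution of $Z$ in $M/B_M\times V$, each $F_i$ is a subquotient of $\bigoplus_jH^j(M/B_M,\wedge^{i+j}(V/V^-)^*)$, where the $j$-th term has degree $i+j$ (\cite[Chapter 5]{W}). In particular the only generator of degree zero is $1\in F_0$.

By Bott's theorem, a highest weight of $F_i$ has the form $\sigma=w(\rho-\sum_{\theta\in T}\theta)-\rho$, with $w\in W_M$ and $T\subset\Theta$. We estimate it in the manner of \cite[Section 7.2]{S13} and \cite{SVdB}. For $z\in\CC$, \eqref{dom} and the $W_X$-invariance of $\Theta\sqcup-\Theta$ give
\begin{align*}
\pair{\sigma+\rho,z}&\leq\pair{\rho-\rho_\Theta,w^{-1}z}+\tfrac12\sum_{\theta\in\Theta}|\pair{\theta,w^{-1}z}|\\
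&\leq\pair{\rho-\rho_\Theta,z}+\pair{\rho_\Theta,z}=\pair{\rho,z}.
\end{align*}
Since $\CC$ is open, either $\sigma=0$ or $\pair{\sigma,y}\leq\pair{\sigma,\zeta}<0$. So each irreducible constituent of $F_i$ is trivial, or has only negative $y$-weights.

A function of negative $y$-weight vanishes at $v$, since $y(a)^{-1}v$ has a limit as $a\to0$. An $M$-invariant function of positive degree also vanishes at $v$, since all weights of $V_s$ are positive on $\nu_s$ and hence $0\in\overline{\dA_Xv}$. Therefore the component $F_1\otimes\BC[V]\to1\otimes\BC[V]$ of the presentation is zero at $v$. The fibre of $\CA$ at $v$ is thus non-zero, and $\kappa^{-1}(v)\neq\emptyset$.

The morphism $\mathrm{Spec}\,\CA\to V$ is finite, so the two limits above also exist for a point of $\mathrm{Spec}\,\CA$ over $v$. Functions of positive degree vanish on the fibre over $0$. Hence all generators in $F_0$ of positive degree vanish at such a point, and the point is unique. By Stein factorization, $\kappa^{-1}(v)$ is connected.

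{\bf Step 3: the fixed point.}
The group generated by $(s,q^{-1/2})$ may have disconnected closure, so Borel's fixed point theorem is not enough. We use an argument of Steenbrink (\cite{St}). We may assume $\kappa^{-1}(v)\neq Z$. Take an equivariant resolution $Z'\to Z$ such that the reduced fibre $E'$ of $\kappa':Z'\to V$ over $v$ is a simple normal crossings divisor. It is projective and connected, and $R^i\kappa'_*\CO_{Z'}=0$ for $i>0$.

The map $H^i(E',\BC)\to H^i(E',\CO_{E'})$ is surjective by Hodge theory. It factors through the stalk at $v$ of the analytic sheaf $R^i\kappa'_*\CO_{Z'}$. So $H^i(E',\CO_{E'})=0$ for $i>0$, and the alternating trace of $(s,q^{-1/2})$ on $H^*(E',\CO_{E'})$ is $1$. By the Lefschetz formula (\cite{T}), there is a fixed point on $E'$, hence on $\kappa^{-1}(v)$.
\end{proof}

\subsection{Relevance of the parameter}

\begin{thm}[Distinction Implies Relevance]\label{thm-nec}
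Let $X$ be as in Section \ref{ssec-sv} and wavefront. If $\pi_\psi$ is distinguished, then $\psi$ is relevant.
\end{thm}

\begin{proof}
Let $w_0$ be the longest element of $W_X$. We first check that $-w_0\eta\in\CC$. This is clear if $\dG_X=\dG$. Otherwise $H$ is reductive, and $\rho-\rho_\Theta$ is $W_X$-invariant by \eqref{dom}. The wavefront property makes $\eta$ non-positive on the antidominant cone of $X$, so $\eta$ vanishes on $W_X$-invariants. Therefore
$$
\sum_{\theta\in\Theta}\pair{\theta,-w_0\eta}=\pair{2\rho,\eta}=\sum_{\theta\in\Theta}|\pair{\theta,\eta}|=\sum_{\theta\in\Theta}|\pair{\theta,w_0\eta}|.
$$
No term is zero, which proves the claim. Thus $\zeta=\eta-w_0\eta$ lies in $\CC$ and in the span of $\Delta_X$, and it is fixed by $-w_0$.

Take $s$ as in Proposition \ref{expo}, and put $t=\delta_Xs$. Choose $v\in V_s$ outside the proper closed subsets $\dot w^{-1}\dG_{X,ws}V^-_{ws}$, where $ws$ is not an exponent. Suppose that $\psi$ is not relevant. The fixed locus of $\Fr_t$ is smooth, and $\mu$ does not map it dominantly to $\dg_t$. The image of $d\mu_v$ on $T_v\dM$ is the orthogonal complement of the stabilizer of $v$ in $\dg$. Taking $\Fr_t$-invariants, we find $Y\neq0$ with
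$$
Y\in\dg_X,\qquad Yv=0,\qquad\Ad(s)Y=q^{-1}Y .
$$
Complete $Y$ to a triple $(Y,-y,Y')$ in $\dg_X$, with $\Ad(s)y=y$ and $\Ad(s)Y'=qY'$. Conjugating all the data by $\dG_{X,s}$ and then by $W_X$, we may assume that $y$ is a dominant cocharacter of $\dA_X$. Then:
\begin{itemize}
\item $v\in V_{y\leq0}$, since $v$ is a sum of highest weight vectors for the triple;
\item $y$ is non-zero, lies in the span of $\Delta_X$, and is fixed by $-w_0$;
\item $z=\nu_s-y/2$ centralizes the triple.
\end{itemize}

Let $\omega_\gamma$ be the fundamental weights of $\dG_X$, taken in the span of its roots. Rescale $\zeta$ so that $\pair{\omega_\gamma,y}\leq\pair{\omega_\gamma,\zeta}$ for all $\gamma$, with equality for some $\gamma_0$. Put $\omega=\omega_{\gamma_0}$. Proposition \ref{flag} applies with $\Delta_M=\Delta_X\setminus\{\gamma_0\}$. By the choice of $v$, it gives $w\in W_M$ such that $ws$ is an exponent. Since $w$ fixes $\omega$, Proposition \ref{expo} gives $\pair{\omega,\nu_s}\leq0$. Equality also holds for $-w_0\gamma_0$, so the same argument applies to $-w_0\omega$. Hence
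\begin{equation}\label{contra}
\pair{\omega-w_0\omega,\nu_s}\leq0 .
\end{equation}

On the other hand, $\pair{\check\gamma_0,y}\geq\pair{\check\gamma_0,\zeta}>0$. So a multiple of $\omega$ extends to a character of the centralizer of $y$. Let $n$ be the Weyl element of the triple. It fixes $z$, and $\dot w_0n$ centralizes $y$. Therefore $\pair{\omega,z}=\pair{\omega,w_0z}$, and
$$
\pair{\omega-w_0\omega,\nu_s}=\tfrac12\pair{\omega-w_0\omega,y}=\pair{\omega,y}>0 .
$$
This contradicts \eqref{contra}.
\end{proof}

\section{Jacquet Modules and Borel Orbits}\label{sec-orb}

We drop the wavefront condition. Let $\CU\subset X$ be the $B$-stable open subset on which the stabilizer $U_x$ has minimal dimension. By the local structure theorem, that dimension is the number of positive roots of $L(X)$. A subscript $U$ denotes coinvariants. The study of $C_c^\infty(X)_U$ by Borel orbits and rank one intertwining integrals goes back to \cite{S08}.

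\begin{thm}[Support of Jacquet Modules]\label{thm-supp}
Assume $(*)$. Let $\tau$ be a quotient of $C_c^\infty(X)$ such that $\tau_U$ is finite-dimensional and non-zero. Then the image of $C_c^\infty(\CU)$ in $\tau_U$ is non-zero.
\end{thm}

We regard $\CD=(\tau_U)^*$ as a space of $U$-invariant distributions on $X$. Let $Z$ be the Zariski closure of the union of their supports. It is $B$-stable, and we have to show that it meets $\CU$. The $B$-orbits in $Z$ of dimension $\dim Z$ are open in $Z$ and have $F$-points. For a character $\chi$ of $A(F)$, let $\CD_\chi$ be the dual of the generalized $\chi$-eigenspace of $\tau_U$, for the unnormalized action. Let $\Sigma$ be the set of those orbits of dimension $\dim Z$ on which $\CD_\chi$ has non-zero restriction. Fix $\chi$ with $\Sigma\neq\emptyset$.

\subsection{Rank one}

\begin{lem}\label{rk1}
Let $O\in\Sigma$, and let $\alpha$ be a simple root.
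\begin{enumerate}
\item If $\alpha$ raises $O$, then it has type T or N, all non-open $B$-orbits in $OP_\alpha$ belong to $\Sigma$, and $|\chi(\check\alpha(\varpi))|=q^{-2}$.
\item If $\alpha$ has type G for $O$, then $\chi(\check\alpha(\varpi))=1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a\in A(F)$ fixes $x\in O(F)$, it preserves every $U$-orbit in $O$, and it multiplies all the orbital integrals by the same modulus. Hence
\begin{equation}\label{modulus}
\chi(a)=|\det(\Ad(a)\mid\Fu/\Fu_x)| .
\end{equation}
In type G, we may choose $x$ fixed by the derived group of $L_\alpha$. Then $\Fu/\Fu_x=\Fu_\alpha/\Fu_{\alpha,x}$ is a representation of $\SL_2$, and (2) follows.

Suppose that $\alpha$ raises $O$. Put $Y=OP_\alpha$, and let $O^+$ be its open $B$-orbit. By dimension, $O^+$ does not meet $Z$, and $Y$ is open in $ZP_\alpha$. Let $\CV$ be the complement in $X$ of $ZP_\alpha\setminus Y$. It is open and $P_\alpha$-stable.

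Any $\Phi\in C_c^\infty(\CV\setminus Z)$ has image zero in $\tau_U$. So its average over a large compact subgroup of $U(F)$ has image zero in $\tau$. Let $\dot w$ represent the reflection in $\alpha$, and let $x_\alpha$ be the root subgroup. For $T\in\CD$, the form $T(\dot w\,\cdot)$ on $\tau$ is $U_\alpha$-invariant. Thus, for large $C$,
\begin{equation}\label{inter}
\int_{|u|\leq C}T(\dot wx_\alpha(u)\Phi)\,du=0 .
\end{equation}

Assume that $\alpha$ has type U, or that it has type T and the other non-open orbit is not in $\Sigma$. Then $\CD_\chi$ restricted to $\CV$ is supported on $O$. In both cases $(x,u)\mapsto x\dot wx_\alpha(u)$ maps $O^\circ\times\BG_a$ isomorphically onto $O^+$, for a dense open $O^\circ\subset O$. As $\Phi$ restricts to an arbitrary test function on $O^+$, \eqref{inter} says that $\CD_\chi$ vanishes on $O^\circ$. Its support is $B(F)$-stable, so it vanishes on $O$. This is a contradiction.

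It remains to compute $\chi$. Choose $x\in O(F)$ fixed by a cocharacter $\lambda$ of $A$ with $m=\pair{\lambda,\alpha}\neq0$, and put $a=\varpi^\lambda$. The point $x\dot w$ lies in a non-open orbit of $Y$, and is fixed by $a'=\dot w^{-1}a\dot w$. At both points the stabilizer in $\Fu$ lies in $\Fu_\alpha$. By \eqref{modulus},
$$
\chi(\check\alpha(\varpi))^m=\chi(a)/\chi(a')=|\alpha(a)|^2=q^{-2m}.\qedhere
$$
\end{proof}

\subsection{Galleries}
We now prove Theorem \ref{thm-supp}, working over $\bar F$. We regard $B$-orbits in $X$ as $H$-orbits in the flag variety. The {\sl $\alpha$-line} through a flag $b$ is the fibre through $b$ of the projection to $G/P_\alpha$. If $\alpha$ raises an orbit in $\Sigma$, then the $\alpha$-line through any of its flags contains exactly two flags from non-open orbits. We call them {\sl partners}.

Replace $\Sigma$ by a minimal non-empty subset closed under taking partners, and let $\Gamma$ be the union of its orbits. Let $\Delta_r$ be the set of simple roots that raise some member of $\Sigma$. Let $\Delta_c$ be the set of those that have type G for some member. By Lemma \ref{rk1}, $\Delta_r\cap\Delta_c=\emptyset$, and
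\begin{equation}\label{gal}
\text{every $\alpha$-line that meets $\Gamma$ contains at least two flags of $\Gamma$.}
\end{equation}
By $(*)$, the roots in $\Delta_c$ belong to simply laced factors.

{\bf Step 1: the roots in $\Delta_c$ are orthogonal to $\Delta_r$, and have type G on all of $\Gamma$.}
Let $\beta$ have type G at $b\in\Gamma$, and let $\alpha$ raise the orbit of $b$. Suppose that they are adjacent. Pass to the parabolic subgroup of type $\{\alpha,\beta\}$ containing $b$. Let $H'$ be the identity component of the image in $\PGL_3$ of its intersection with $H$. Write $b=(p\in l)$ in the projective plane, so that $\beta$ moves $l$ and $\alpha$ moves $p$.

The group $H'$ contains an $\SL_2$ whose orbits are $p$, a line, and their complement. So the $H'$-orbit of $p$ is a point or is dense. It is not dense, since $\alpha$ raises. Hence the $H'$-orbits of $b$ and of its partner $(p'\in l)$ have dimension one. If $\beta$ did not raise the orbit of the partner, $H'$ would fix $p'\neq p$, which is impossible. So $\beta\in\Delta_r$, a contradiction.

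Thus $\alpha$ and $\beta$ are orthogonal. The image of $H$ in the corresponding group $\PGL_2\times\PGL_2$ then contains the factor of $\beta$. Consequently, type G for $\beta$ persists along the lines of any simple root orthogonal to $\beta$. In particular it passes to partners, and the assertion follows from the minimality of $\Sigma$.

{\bf Step 2: $\Fh\cap\Fu_c(b)=0$ for $b\in\Gamma$.}
Here $\Fu_c(b)$ is the nilradical of the parabolic subalgebra of type $\Delta_c$ containing $b$. Let $u\in\Fh\cap\Fu_c(b)$. We claim that $u\in\Fu_c(b')$ for every $b'$ on any $\alpha$-line through $b$. This is clear for $\alpha\in\Delta_c$. Otherwise let $Q$ be the parabolic subgroup of type $\Delta_c\cup\{\alpha\}$ containing $b$. It suffices to show that $u$ lies in the nilradical of $Q$.

If $\alpha$ raises the orbit of $b$, it is orthogonal to $\Delta_c$ and has type T or N. The image of $u$ in $\mathfrak{pgl}_2$ is then nilpotent and lies in a torus, so it is zero, as required. If $\alpha$ does not raise, then $H\cap Q$ has an open orbit through $b$ in the flag variety of the Levi quotient of $Q$. The roots of type G for this open orbit are exactly $\Delta_c$. By the local structure theorem, the image of $u$ in the Levi quotient is zero. This proves the claim.

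By \eqref{gal}, we can follow a reduced word for the longest element of $W$ inside $\Gamma$, from $b$ to an opposite flag. The element $u$ lies in the nilradicals of both flags, so $u=0$.

{\bf Step 3: the roots in $\Delta_c$ are roots of $L(X)$.}
Let $\Delta'$ consist of $\Delta_r$ and all simple roots of the non-simply-laced factors. It is orthogonal to $\Delta_c$. Fix $b_0\in\Gamma$, and let $Q'$ be the parabolic subgroup of type $\Delta'$ containing it, with nilradical $\Fu'$. By the persistence of type G, it suffices to show that a general flag $b_1$ in $Q'$ lies in the open $H$-orbit. For this we show that no simple root $\alpha\notin\Delta'$ raises its orbit.

The conormal space of the orbit of a flag $b$ is $\Fh^\perp\cap\Fu(b)$. The root $\alpha$ fails to raise this orbit exactly when the $\alpha$-component at $b$ vanishes on the conormal space. At $b_1$ the conormal space is $\Fh^\perp\cap\Fu'$. Let $\xi$ belong to it. Let $\bar\xi$ be its image in the irreducible summand $E_\alpha$ of $\Fu'/[\Fu',\Fu']$ attached to $\alpha$. For a flag $b$ in $Q'$, the $\alpha$-component of $\xi$ at $b$ is the pairing of $\bar\xi$ with the $b$-stable line of $E_\alpha^*$. It vanishes for $b\in\Gamma$, since $\alpha\notin\Delta_r$.

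By \eqref{gal}, $\Gamma$ contains flags of $Q'$ in every relative position to $b_0$ in the Weyl group of $\Delta'$. As $\alpha$ lies in a simply laced factor, the weights of $E_\alpha$ form one orbit under that Weyl group. The lines attached to these flags therefore include a family that is triangular with respect to a weight basis, and they span $E_\alpha^*$. Hence $\bar\xi=0$, as required.

By Steps 2 and 3, the stabilizer in $U$ of a point of an orbit in $\Sigma$ has dimension at most the number of positive roots of $L(X)$. So these orbits lie in $\CU$. This proves Theorem \ref{thm-supp}.\qed

\section{Distinction of Relevant Parameters}\label{sec-suf}

\subsection{Colors that meet $\CU$}
If a color is raised by a root of type U, the dimension of $U_x$ jumps along it. So the colors that meet $\CU$ have type T.

\begin{lem}\label{colors}
Two distinct colors $D,D'$ raised by the same simple root $\alpha$ have no common point in $\CU$.
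\end{lem}

\begin{proof}
Otherwise $D\cap D'\cap\CU$ contains a $B$-orbit of codimension two. Let $x$ be a point of it, and $T$ a maximal torus of $B_x$. Since $x\in\CU$, the rank of $B_x$ exceeds that of $B_{x_0}$ by two. Choose a $T$-stable smooth surface through $x$, transversal to the orbit. It meets the open orbit, so $T$ acts on it through a two-dimensional torus. It thus has only two $T$-stable curves through $x$, and no third color contains $x$.

Let $f$ be the $B$-eigenfunction on $X$ that has weight $\alpha$, so that it vanishes on $D$ and $D'$. By what we have shown, it is regular at $x$. So is its derivative $g$ along the negative root vector of $\alpha$. The open $P_\alpha$-orbit maps equivariantly onto the variety of pairs $(a,a')$ of distinct points of $\mathbb{P}^1$. There $D$ and $D'$ are given by $a=\infty$ and $a'=\infty$, and up to scalars
$$
f=\frac1{a-a'},\qquad g=\frac{a+a'}{a-a'} .
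$$
Thus $g=1$ on $D$ and $g=-1$ on $D'$, which is impossible at $x$.
\end{proof}

Fix $x\in\CU(F)$, and let $J$ be the set of colors containing it. By Lemma \ref{colors} and Luna's axiom, the $\theta_D$ for $D\in J$ are distinct. By (A2), they are weights of $S$. Choose a line $l_D$ in the weight space $S_{\theta_D}$. If $2\theta_D$ is a simple root $\check\gamma$, then $\gamma$ raises two colors with the same valuation, and $\dim S_{\theta_D}\geq2$ by (A2). In that case we take $l_D$ isotropic for the $\check\gamma$-component of $\mu_S$. Put
$$
V^J=V^-\oplus\bigoplus_{D\in J}l_D .
$$

\begin{lem}\label{flip}
The space $V^J$ is stable under $\dG_X\cap\check B^-$, and $\mu(V^J_s)\subset\dn^-$ for all $s$.
\end{lem}

\begin{proof}
By \eqref{height}, $\pair{\theta_D-\check\gamma,\eta}<0$ for every positive root $\check\gamma$. This gives the stability.

Let $v\in V^J_s$. In \eqref{mu}, both $f_X$ and $v_N$ lie in $\dn^-$. The term $\mu_S(v_S)$ lies in the $q$-eigenspace of $\Ad(s)$, so it has no Cartan component. By \eqref{height}, it can have a component along a positive root $\check\gamma$ only if $\check\gamma=\theta_D+\theta_{D'}$ with $D,D'\in J$, and $\check\gamma$ is then simple. Since $\pair{\check\gamma,\gamma}=2$, Luna's axiom shows that $\gamma$ raises both $D$ and $D'$. Hence $D=D'$ by Lemma \ref{colors}, and the component vanishes by the choice of $l_D$.
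\end{proof}

\subsection{The spherical function on $\CU$}
For a $B$-stable open subset $\CV$, let $\CM(\CV)$ be the space of $A(\Fo)$-invariants in $C_c^\infty(\CV)_U$. The Jacquet functor is exact, so $\CM(\CV)\subset\CM(X)$. By Jacquet's lemma and the invertibility of the Iwahori-Hecke operators, $C_c^\infty(X)^I\to\CM(X)$ is bijective. We use this to pair $\CM(X)$ with $C^\infty(X)^I$. The transpose of $e^\lambda$ is then $\delta_B^{1/2}(\varpi^\lambda)\varpi^{-\lambda}$, which makes each $\CM(\CV)$ an $R$-module. Let $\CU_J$ be the complement in $\CU$ of the colors not in $J$.

\begin{prop}[Basic Identity on $\CU$]\label{tate}
For each $m\in\CM(\CU_J)$ there is $r_m\in R$ such that
$$
\pair{r\Omega_s,m}=\phi_{V^J,s}(r\,r_m)\qquad(r\in R,\ s\in\dA_X).
$$
\end{prop}

\begin{proof}
The $U$-orbits in $\CU$ have the same dimension, so they are closed in $\CU$. On a $B$-stable locally closed subset of $\CU$, a test function whose $U$-orbital integrals all vanish is zero in the coinvariants. This is clear for one $B$-orbit, and follows in general by induction on the number of orbits. In the Whittaker case, only orbits that carry an invariant section are counted.

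Let $\lambda\in\Lambda$. If $p(\lambda)=0$, then $\lambda(\BG_m)$ preserves a general $U$-orbit of $X$. If $p(\lambda)=\theta_D$ with $D\in J$, it preserves a general $U$-orbit of $D$. At such general points the unipotent radical of $P(X)$ acts freely, so its Lie algebra is a complement to the stabilizer in $\Fu$. Hence $e^\lambda$ multiplies the orbital integral by
$$
\delta_B^{1/2}(\varpi^\lambda)\,\delta_{P(X)}^{-1}(\varpi^\lambda)=e^\lambda(\delta_X)\,q^{\pair{p(\lambda),\eta}} .
$$
The tangent spaces of the $U$-orbits form a vector bundle on $\CU$. So the tangency of $\lambda$ to the orbit and its weight on the determinant extend, from general points, to all of $\CU$ and $D\cap\CU$ respectively.

It follows that $R$ acts on $\CM(\CU)$ through $\BC[\delta_X\dA_X]\cong\BC[\dA_X]$. By \eqref{height}, it also follows that $d_D=1-q^{-1/2}e^{\theta_D}$ maps $\CM(\CV)$ into $\CM(\CV\setminus D)$ for every $B$-stable open $\CV\subset\CU$. The open orbit is the complement of the colors. By (A1), its module $\CM$ is generated by the element $m_0$ that gives evaluation at $x_0$. With $d=\prod_{D\in J}d_D$, we therefore have $dm=r_mm_0$ for some $r_m\in R$.

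By \eqref{basic},
$$
\pair{rd\,\Omega_s,m}=\phi_{V^-,s}(r\,r_m)=\phi_{V^J,s}(rd\,r_m).
$$
As linear forms in $r$, the two sides of the asserted identity are supported on the finite set $W(\delta_Xs)\cap\delta_X\dA_X$. For general $s$, the function $d$ has no zero on this set, and the identity follows. Both sides are regular in $s$, so it holds for all $s$.
\end{proof}

\begin{thm}[Relevance Implies Distinction]\label{thm-suf}
Let $X$ be as in Section \ref{ssec-sv}, and assume $(*)$. If $s\in\dA_X$ satisfies \eqref{rel}, then $\Omega_s$ generates an irreducible subrepresentation of $C^\infty(X)$. In particular $\pi_{\delta_Xs}$ is distinguished.
\end{thm}

\begin{proof}
Put $t=\delta_Xs$. By (A3), $\Omega_s\neq0$. The representation $\Pi$ that it generates has finite length, all its constituents have $I$-fixed vectors, and $\pi_t$ is its irreducible quotient. Let $\Pi_0$ be the kernel of $\Pi\to\pi_t$. Since $\Pi^I=R\Omega_s$, we have $\Pi_0^I=\FJ_t\Omega_s$.

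By Lemma \ref{flip} and Proposition \ref{chern}, each $\phi_{V^J,s}$ vanishes on $\FJ_t$. By Proposition \ref{tate}, $\Pi_0^I$ is orthogonal to $\CM(\CU_J)$. The sets $\CU_J$ cover $\CU(F)$, so $\Pi_0^I$ is orthogonal to $\CM(\CU)$.

The contragredient $\tau$ of $\Pi_0$ is a quotient of $C_c^\infty(X)$, and $\tau_U\cong\tau^I$ is dual to $\Pi_0^I$. We have shown that $C_c^\infty(\CU)$ has image zero in $\tau_U$. By Theorem \ref{thm-supp}, $\tau_U=0$. Hence $\Pi_0=0$.
\end{proof}

\section{The Unramified Distinction Problem}\label{sec-ex}

Theorems \ref{thm-nec} and \ref{thm-suf} together give the following.

\begin{thm}[Distinction and Relevance]\label{thm-main}
Let $X$ be as in Section \ref{ssec-sv} and wavefront. If $G$ is simply laced, or more generally if $(*)$ holds, then Conjecture \ref{conj} is true for every unramified Arthur parameter.
\end{thm}

By Theorem \ref{thm-nec}, the conjecture also holds for the wavefront varieties covered by \cite[Theorem 1.16]{B}, whether or not they satisfy $(*)$.

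Varieties with $\dG_X=\dG$ are wavefront. For a Bessel model of a product of two classical groups, a semisimple subgroup of $H$ projects injectively to both factors, so $(*)$ holds in every corank. It also holds for the split strongly tempered models of Wan and Zhang (\cite{WZ}) other than the one for $\GSp_6\times\GSp_4$. These include the models for $\GL_4\times\GL_2$, $\GL_6$, $\GSp_{10}$, $\mathrm{GSO}_{12}$ and $E_7$, whose representations $V$ and sets $\Theta$ are computed in \cite{WZ}.

As an example, take the Ginzburg-Rallis model of $\PGL_6$, for which $V=\wedge^3\BC^6$. Write $[2]$ for the standard representation of the Arthur $\SL_2$. The relevant parameters, and hence the distinguished $\pi_\psi$, are exactly the following:
\begin{enumerate}
\item $\psi$ is tempered;
\item $\psi=\chi[2]\oplus\chi_1\oplus\chi_2\oplus\chi_3\oplus\chi_4$, with $\chi\chi_1\chi_2=\chi\chi_3\chi_4=1$;
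\item $\psi=\chi_1[2]\oplus\chi_2[2]\oplus\chi_3[2]$, with $\chi_1\chi_2\chi_3=1$.
\end{enumerate}
Indeed, by the classification of trivectors in six variables, a nilpotent value of $\mu$ has square zero and rank $0$, $1$ or $3$. For $\psi=\chi[2]\oplus E$, the space $V_{t_\psi}$ consists of the invariants in $\chi\otimes\wedge^2E$, and $\mu$ is the Pfaffian. For $\psi=E[2]$, it consists of the invariants in $\Hom(E,E\otimes\det E)$, and $\mu$ is the adjugate. Relevance then means $E\cong E\otimes\det E$. Since $(\det E)^2=1$, this is equivalent to $\det E=1$.

\end{document}
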